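\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb, amsmath}
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[The type B Gram determinant]{An elementary evaluation of the
type B Gram determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note gives a short proof of the product formula for the type $B$ Gram
determinant, which answers a question of Rodica Simion, cf.\ \cite{Sch}.
We write the Gram matrix as a product of two square matrices and make each
of them triangular by sorting words in two letters.

Chen and Przytycki \cite{CP} proved the formula with skein modules,
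Jones--Wenzl idempotents and a degree count. Proofs by representation theory
are due to Martin and Saleur \cite{MS1,MS2} and to Graham and Lehrer
\cite{GL}; see \cite{IM} for a survey. The closest work is that of
Morin-Duchesne and Saint-Aubin \cite{MDSA}, whose factorization we use. They
compute the Gram determinant first, from Jones--Wenzl idempotents and the
type $A$ Gram determinants, and deduce the determinant of a factor. Our
contribution is the direct evaluation of the factor in Section~\ref{sec3}.
It needs no idempotents, no representation theory and no previously known
determinant.

\section{The type B Gram determinant}

For $n\ge1$, let $\A_n$ be the flat annulus $(\bbr/2n\bbz)\times[0,n]$ with
marked points $a_i=(i,0)$, $1\le i\le 2n$. A \emph{diagram} is a system of
$n$ disjoint chords in $\A_n$ joining these points in pairs, taken up to
deformation. The set $\bb_n$ of diagrams has $\binom{2n}{n}$ elements, cf.\
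Lemma~\ref{l4}. For $b,b'\in\bb_n$, place $b$ above the marked circle and the
mirror image of $b'$ below it. If the chords close up into $k$ homotopically
non-trivial circles and $l$ trivial ones, put
$\la b,b'\ra=\alpha^k\delta^l$. The Gram matrix of type $B$ and its
determinant are
$$
G_n(\alpha,\delta)=\Big(\la b,b'\ra\Big)_{b,b'\in\bb_n},\qquad
D^B_n(\alpha,\delta)=\det G_n(\alpha,\delta).
$$
The following formula is the main result of \cite{CP}, where it appears as a
conjecture of G.~Barad, refining a prediction of D{\c a}bkowski and Przytycki.

\begin{thm}
Define the Chebyshev polynomials by $T_0=2$, $T_1=\delta$ and
$T_i=\delta\,T_{i-1}-T_{i-2}$. Then, in $\bbz[\alpha,\delta]$,
$$
D^B_n(\alpha,\delta)=
\prod_{i=1}^n\left(T_i(\delta)^2-\alpha^2\right)^{\binom{2n}{n-i}}.
$$
\end{thm}

We embed $\bbz[\alpha,\delta]$ in $R=\bbz[t^{\pm1},z^{\pm1}]$ by
$\delta=t^2+t^{-2}$ and $\alpha=z+z^{-1}$. The recursion gives
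$T_i(\delta)=t^{2i}+t^{-2i}$, so
\begin{equation}\label{eq1}
T_i(\delta)^2-\alpha^2=p_i(z)\,p_i(z^{-1}),\qquad\text{where }\
p_i(z)=t^{2i}z-t^{-2i}z^{-1}.
\end{equation}

Every chord cuts a disk off $\A_n$, and this disk meets the marked circle in
an arc. Followed in the increasing direction, the arc runs from the
\emph{left end} of the chord to its \emph{right end}. Any two such arcs in a
diagram are nested or disjoint, so we can draw every chord as the semicircle
over its arc. It then cuts the segment $S=\{\frac12\}\times[0,n]$ at most
once.

Let $W_j$ be the set of words made of $j$ letters $x$ and $j$ letters $y$.
Given $b\in\bb_n$ and $w\in W_n$, write the letters of $w$ at
$a_1,\ldots,a_{2n}$ and weight the chords of $b$ as follows.
$$
\begin{array}{l|ccc}
\text{letters at (left end, right end)} & (x,y) & (y,x) & \text{equal}\\
\hline
\text{chord disjoint from } S & t & t^{-1} & 0\\
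\text{chord cutting } S & tz & (tz)^{-1} & 0
\end{array}
$$
Let $M(z)$ be the square matrix whose $(b,w)$ entry is the product of these
$n$ weights. For example, if $n=1$ and the columns are ordered $xy$, $yx$,
then
$$
M(z)=\begin{pmatrix} t & t^{-1}\\ (tz)^{-1} & tz\end{pmatrix},
\qquad \det M(z)=p_1(z).
$$
We need two facts about $M(z)$. The proof of the first occupies
Section~\ref{sec3}.

\begin{lemma}\label{l1}
There is an integer $m$ such that
$$
\det M(z)=\pm\, t^{m}\prod_{i=1}^n p_i(z)^{\binom{2n}{n-i}}.
$$
\end{lemma}

\begin{lemma}\label{l2}
$G_n(\alpha,\delta)=M(z)\,M(z^{-1})^{T}$.
\end{lemma}

\begin{proof}
Orient the circles formed by $b$ and the mirror image of
$b'$.\footnote{Summing over orientations of loops goes back to Baxter, Kelland
and Wu \cite{BKW}. Up to normalization, Lemma~\ref{l2} is the factorization in
\cite{MDSA} for diagrams without defects.}
Write $x$ at the marked points passed upwards and $y$ at those passed
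downwards. This is a bijection from the orientations to the words $w$ in which
every chord of $b$ and of $b'$ has different letters at its two ends. All
other words contribute $0$ to the sum
$\sum_w M(z)_{b,w}\,M(z^{-1})_{b',w}$.

A chord with $x$ at its left end runs to the right if it lies above the marked
circle, and to the left if it lies below. In both cases it makes a clockwise
half-turn. With $y$ at the left end, all these directions are reversed. Hence
$M(z)_{b,w}\,M(z^{-1})_{b',w}$ has a factor $t$ for each clockwise half-turn,
$t^{-1}$ for each counter-clockwise half-turn, $z$ for each crossing of $S$ to
the right, and $z^{-1}$ for each crossing to the left.

A trivial circle has total turning $\pm2\pi$ and algebraic intersection $0$
with $S$, so it contributes $t^{\pm2}$. A non-trivial circle has total turning
$0$ and algebraic intersection $\pm1$ with $S$, so it contributes
$z^{\pm1}$.\footnote{A trivial circle bounds a flat disk. A non-trivial one
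bounds a flat annulus together with a boundary circle, which is a geodesic.
This gives the intersection numbers and, by the Gauss--Bonnet formula, the
total turning.}
Reversing a circle inverts its contribution. The sum over all orientations
therefore has a factor $\delta$ for each trivial circle and a factor $\alpha$
for each non-trivial one, and equals $\la b,b'\ra$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Lemmas \ref{l1} and \ref{l2} and equation \eqref{eq1} give
$$
D^B_n(\alpha,\delta)=\det M(z)\,\det M(z^{-1})
=t^{2m}\prod_{i=1}^n\left(T_i(\delta)^2-\alpha^2\right)^{\binom{2n}{n-i}}.
$$
The substitution $t\mapsto t^{-1}$ fixes $\alpha$ and $\delta$, and the last
product is non-zero. Thus $t^{2m}=t^{-2m}$, and $m=0$.
\end{proof}

\section{Proof of Lemma \ref{l1}}\label{sec3}

We regard the rows of $M(z)$ as elements of the free $R$-module $V$ with basis
$W_n$, and find another basis of $V$ in which they form a triangular matrix.

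Let $c(b)$ be the number of chords of $b$ cutting $S$. Call their $2c(b)$ ends
the \emph{free points} of $b$, and call the other chords \emph{caps}. The caps
are non-crossing arcs over the row $a_1,\ldots,a_{2n}$, and no free point lies
under a cap. Conversely, every such system of caps belongs to exactly one
diagram: the chords cutting $S$ are nested, so they must join the first free
point to the last, the second to the last but one, and so on. Each of these
chords has its left end at the \emph{later} of its two points.

Suppose that $c(b)=j$ and $u\in W_j$. Define $b[u]\in V$ by writing the letters
of $u$ in order at the free points, writing $t\,xy+t^{-1}yx$ at the two ends of
every cap, and expanding. For instance, if $n=2$ and the only cap of $b$ joins
$a_2$ to $a_3$, then $b[yx]=t\,yxyx+t^{-1}yyxx$. Put\footnote{Up to
normalization, the $e_b$ are the dual canonical basis vectors of weight zero in
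the graphical calculus of Frenkel and Khovanov \cite{FK}. No result of that
theory is used here. Diagrams are also sorted by $c(b)$ in \cite{CP,MDSA}.}
$$
e_b=b[y^jx^j],\qquad \lambda(u)=(-t^{-2})^{\inv(u)},
$$
where $\inv(u)$ is the number of pairs in $u$ consisting of an $x$ and a later
$y$. Extend $b[u]$ and $\lambda(u)$ $R$-linearly in $u$. Finally, let
$V_{<j}\subset V$ be the span of all $e_{b'}$ with $c(b')<j$.

\begin{lemma}\label{l3}
If $c(b)=j$ and $u\in W_j$, then
$b[u]\equiv\lambda(u)\,e_b \pmod{V_{<j}}$.
\end{lemma}

\begin{proof}
We use induction on $j$ and, for fixed $j$, on $\inv(u)$. If $\inv(u)=0$, as is
the case when $j=0$, then $u=y^jx^j$ and the two sides are equal. Otherwise
$u=u'xy\,u''$. The displayed letters $x,y$ sit at consecutive free points.
Joining these points by a new cap gives the caps of a diagram $b'$ with
$c(b')=j-1$, and by definition
$$
t\,b[u'xy\,u'']+t^{-1}\,b[u'yx\,u'']=b'[u'u''].
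$$
The right side lies in $V_{<j}$ by the induction on $j$. So
$b[u]\equiv-t^{-2}\,b[u'yx\,u'']$, and the claim follows because
$\inv(u'yx\,u'')=\inv(u)-1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l1}]
Let $E$ be the square matrix with rows $e_b$. If $b$ is the diagram without
caps, then $b[w]=w$ for all $w\in W_n$, so by Lemma~\ref{l3} the rows of $E$
span $V$. Hence $\det E$ is a unit of $R$. Since $E$ does not involve $z$, its
determinant is a power of $t$, up to sign.

Let $c(b)=j$. Reading off the weights of the chords cutting $S$, we see that
row $b$ of $M(z)$ is $b[r_j]$, where $r_0$ is the empty word and
$$
r_i=tz\cdot y\,r_{i-1}\,x+(tz)^{-1}\cdot x\,r_{i-1}\,y .
$$
For $u\in W_{i-1}$ we have $\inv(yux)=\inv(u)$ and $\inv(xuy)=\inv(u)+2i-1$.
Therefore
$$
\lambda(r_i)=\left(tz-t^{1-4i}z^{-1}\right)\lambda(r_{i-1})
=t^{1-2i}\,p_i(z)\,\lambda(r_{i-1}),
$$
and Lemma~\ref{l3} gives
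$$
b[r_j]\equiv t^{-j^2}p_1(z)\cdots p_j(z)\;e_b \pmod{V_{<j}}.
$$
List the diagrams in order of increasing $c(b)$. The last congruence says that
$M(z)=LE$, where $L$ is triangular with diagonal entries
$t^{-c(b)^2}p_1(z)\cdots p_{c(b)}(z)$. In the product of these entries,
$p_i(z)$ occurs once for each diagram with $c(b)\ge i$. The next lemma counts
these diagrams and completes the proof.
\end{proof}

\begin{lemma}\label{l4}
For $0\le i\le n$, exactly $\binom{2n}{n-i}$ diagrams $b\in\bb_n$ have
$c(b)\ge i$.
\end{lemma}

\begin{proof}
We match these diagrams with the words having $n-i$ letters $x$ and $n+i$
letters $y$.\footnote{The count is classical and is also used in \cite{CP}.
The bijection is the bracket matching of Greene and Kleitman \cite{GK}.}
Given $b$ with $c(b)=j\ge i$, write $x$ at the left end and $y$ at the right
end of every cap, and write $y^{j+i}x^{j-i}$ at the free points. Conversely,
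given a word, read $x$ as an opening bracket and $y$ as a closing bracket, and
join the matching brackets by caps, say $n-j$ of them. These caps do not cross,
and no unmatched letter lies under a cap. No unmatched $x$ precedes an
unmatched $y$, so the unmatched letters spell $y^{j+i}x^{j-i}$, and in
particular $j\ge i$. The two constructions are inverse to each other.
\end{proof}

\end{document}
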